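\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Center of mass and angular momentum]{A short evaluation of center of mass and angular momentum on asymptotically hyperbolic initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We evaluate the Chen-Wang-Yau total center of mass and angular momentum of an asymptotically hyperbolic initial data set, for a foliation with vanishing linear momentum. The geometry of the reference surface is read off from its Gauss, Codazzi and Ricci equations, so the isometric embedding equation is never solved. A single computation gives the finiteness and the values of the limits. The resulting formulas differ in two terms from those stated by Chen, Wang and Yau. Examples satisfying the dominant energy condition show that both corrections are necessary.
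\end{abstract}
\maketitle

\section{Introduction}
Gravitation has no energy density, and the conserved quantities of an isolated system have to be measured on surfaces that enclose it. For energy and momentum at null infinity this goes back to Bondi, van der Burg and Metzner \cite{BBM}. On hypersurfaces that reach null infinity like a hyperboloid, the mass was studied by X.~Wang \cite{Wang} and by Chru\'sciel, Jezierski and \L\c eski \cite{CJL}, among others. Center of mass and angular momentum are more delicate, since they appear one order further down in the expansion.

Building on the quasi-local energy of Wang and Yau \cite{WY}, Chen, Wang and Yau \cite{CWY3} defined these two quantities for a surface by comparing it with an optimal isometric copy in the Minkowski spacetime. In \cite{CWY4} they evaluated the limits at the infinity of an asymptotically hyperbolic initial data set. Keller, Y.-K.~Wang and Yau \cite{KWY} later carried out the analogous evaluation in Bondi-Sachs coordinates. Both works compute the reference terms from the linearized isometric embedding equation. In this article, we give a shorter proof of the evaluation theorem of \cite{CWY4}, and correct its statement.

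Let $\ts$ be the round metric on $S^2$, with connection $\tn$, Laplacian $\tD$ and coordinate functions $\tX=(\tX^1,\tX^2,\tX^3)$. Traces, inner products and norms of tensors on $S^2$ refer to $\ts$ unless marked otherwise. A bound $O(r^{-s})$ is understood to hold for angular derivatives as well, and the expansion of $g_{ab}$ below may be differentiated once in $r$. We work on one end, with the asymptotics of \cite{CWY4}.

\begin{definition}\label{ah}
An end of an initial data set $(M,g,k)$ is asymptotically hyperbolic if it has coordinates $(r,u^a)\in(r_0,\infty)\times S^2$ in which $g$ and $p=k-g$ satisfy
\begin{align*}
g_{rr}&=\frac1{r^2}-\frac1{r^4}+\frac{g_{rr}^{(-5)}}{r^5}+\frac{g_{rr}^{(-6)}}{r^6}+O(r^{-7}),
& g_{ra}&=\frac{g_{ra}^{(-3)}}{r^3}+O(r^{-4}),\\
g_{ab}&=r^2\ts_{ab}+g^{(0)}_{ab}+\frac{g^{(-1)}_{ab}}{r}+\frac{g^{(-2)}_{ab}}{r^2}+O(r^{-3}),
& p_{ra}&=\frac{p_{ra}^{(-3)}}{r^3}+O(r^{-4}),\\
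p_{ab}&=p^{(0)}_{ab}+\frac{p^{(-1)}_{ab}}{r}+\frac{p^{(-2)}_{ab}}{r^2}+O(r^{-3}),
& p_{rr}&=O(r^{-4}).
\end{align*}
The coefficients are independent of $r$, and $\tr g^{(0)}=\tr p^{(0)}=0$. The mass aspect, energy and linear momentum of the foliation by the coordinate spheres $\Sigma_r$ are
\[
m=\tfrac32\tr g^{(-1)}+\tr p^{(-1)}+g_{rr}^{(-5)},\quad
E_{AH}=\frac1{8\pi}\int_{S^2}m\,dS^2,\quad
P^i_{AH}=\frac1{8\pi}\int_{S^2}\tX^im\,dS^2 .
\]
\end{definition}

With indices taken modulo $3$, the rotation fields of $S^2$ are $Z_i=\tX^{i+1}\tn\tX^{i+2}-\tX^{i+2}\tn\tX^{i+1}$. For a one-form $\omega$ we put $\curl\omega=\tilde\epsilon^{ab}\tn_b\omega_a$, where the area form $\tilde\epsilon$ is oriented so that $Z_i^a=\tilde\epsilon^{ba}\tn_b\tX^i$. Thus
\begin{equation}\label{curl}
\int_{S^2}\omega(Z_i)\,dS^2=\int_{S^2}\tX^i\curl\omega\,dS^2 .
\end{equation}
The opposite orientation would change the sign in the formula for $J^i$ below.

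\vskip 10pt
\noindent{\bf Theorem A} (Theorem \ref{main})
{\it Suppose the foliation of an asymptotically hyperbolic end has vanishing linear momentum. Then its total center of mass and angular momentum (Definition \ref{total}) are finite, and
\begin{align*}
C^i&=\frac1{8\pi}\int_{S^2}\tX^i\Big(2\tr g^{(-2)}+g_{rr}^{(-6)}+\tn^ag_{ra}^{(-3)}+\tr p^{(-2)}-g^{(0)}\cdot(g^{(0)}+p^{(0)})\Big)dS^2,\\
J^i&=\frac1{8\pi}\int_{S^2}\tX^i\,\tilde\epsilon^{ab}\tn_b\,p_{ra}^{(-3)}\,dS^2 .
\end{align*}}
\vskip 10pt

This is Theorem D of \cite{CWY4}, under the same hypotheses, with two corrections. (We refer throughout to the arXiv version of that paper.) The formula for $C^i$ stated there lacks the quadratic term, and the formula for $J^i$ has $g_{ra}^{(-3)}+p_{ra}^{(-3)}$ in place of $p_{ra}^{(-3)}$. Theorem A therefore gives the formulas of \cite{CWY4} exactly when
\[
\int_{S^2}\tX^i\,g^{(0)}\cdot(g^{(0)}+p^{(0)})\,dS^2=0
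\quad\text{and}\quad
\int_{S^2}g_{ra}^{(-3)}Z_i^a\,dS^2=0 .
\]
In general those formulas are false, as we show in Section \ref{examples}.

The proof in \cite{CWY4} has three substantial steps: a finiteness criterion quoted from \cite{CWY3}, a conservation law on a timelike cylinder for the angular momentum, and Nirenberg's ansatz for the linearized embedding equation for the center of mass. We replace all three by one observation. To leading order, the traceless second fundamental form of the reference surface points in a single direction, that of time. The Gauss equation then determines its mean curvature to the required order, and the Ricci equation shows that its connection form is closed to the required order. What remains of the embedding integrates to zero, by rotation invariance and by Minkowski's closure identity for support functions.

Using the Gauss equation to control a reference term is a familiar device for quasi-local \emph{energy}; see for example \cite{CWY5}. Lemma \ref{physical} is the computation of \cite{CWY4} with the two terms corrected, and Lemma \ref{leading} is the solvability condition of \cite{CWY1,CWY4}. The identities of Lemma \ref{sphere} are also known: equivalent ones are obtained by integration by parts in \cite[Section 7]{CWY4}, and are used at null infinity in \cite{CKWWY}. We prove all of these statements here.

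\section{Quasi-local and total conserved quantities}
Let $\Sigma$ be a spacelike 2-sphere in a spacetime, with metric $\sigma$ and with spacelike, inward pointing mean curvature vector $H$. Put $\nu=-H/|H|$, and let $n$ be the future unit normal orthogonal to $\nu$. The connection one-form in the mean curvature gauge is $\alpha_H=\langle D\nu,n\rangle$, where $D$ is the spacetime connection.

Let $X:\Sigma\to\R^{3,1}$ be an isometric embedding, with corresponding data $|H_0|$ and $\alpha_{H_0}$, and let $T_0$ be a constant future timelike unit vector. Write $\nabla,\Delta$ for the connection and Laplacian of $\sigma$, and put $\tau=-\langle X,T_0\rangle$ and $W=1+|\nabla\tau|_\sigma^2$. The densities of \cite{CWY3,CWY4} are
\begin{align}
\rho&=\frac{|H_0|^2-|H|^2}{\sqrt{W|H_0|^2+(\Delta\tau)^2}+\sqrt{W|H|^2+(\Delta\tau)^2}},\label{rho}\\
j&=\rho\,d\tau-d\sinh^{-1}\Big(\frac{\rho\,\Delta\tau}{|H_0||H|}\Big)-\alpha_{H_0}+\alpha_H,\label{j}
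\end{align}
where we have rationalized the numerator of $\rho$. The pair $(X,T_0)$ is \emph{optimal} if $\dv_\sigma j=0$. To a Killing field $K$ of $\R^{3,1}$, with part $K^\top$ tangent to $X(\Sigma)$, one assigns
\[
E(\Sigma,X,T_0,K)=-\frac1{8\pi}\int_\Sigma\big[\langle K,T_0\rangle\rho+j(K^\top)\big]d\Sigma .
\]
This is unchanged when one Lorentz transformation is applied to $X$, $T_0$ and $K$.

\begin{definition}\label{total}
Let $(X(r),T_0(r))$ be optimal pairs for the spheres $\Sigma_r$ such that
\begin{equation}\label{family}
X^0=O(1),\qquad X^i=r\tX^i+O(r^{-1}),\qquad T_0=(a^0,a^1,a^2,a^3)+O(r^{-1}).
\end{equation}
(If $E_{AH}$ and $P_{AH}$ both vanish, we require $a^i=0$.) Let $A(r)$ be the boost taking $\partial_0$ to $T_0(r)$. The total center of mass and angular momentum are
\begin{align*}
C^i&=\lim_{r\to\infty}E\big(\Sigma_r,X(r),T_0(r),A(r)(x^i\partial_0+x^0\partial_i)\big),\\
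J^i&=\lim_{r\to\infty}E\big(\Sigma_r,X(r),T_0(r),A(r)(x^{i+1}\partial_{i+2}-x^{i+2}\partial_{i+1})\big).
\end{align*}
\end{definition}

As in \cite[Section 6]{CWY4}, the family of optimal pairs is part of the definition. The family used there, constructed in \cite{CWY1,CWY2,CWY3} for timelike energy-momentum, satisfies \eqref{family}. Our argument applies to every such family, and needs neither uniqueness nor further terms of the expansion.

\section{Geometry of the coordinate spheres and the reference surfaces}
Denote by $q$ the function in the formula for $C^i$,
\[
q=2\tr g^{(-2)}+g_{rr}^{(-6)}+\tn^ag_{ra}^{(-3)}+\tr p^{(-2)}-g^{(0)}\cdot(g^{(0)}+p^{(0)}).
\]
The metric of $\Sigma_r$ is $\sigma=r^2\ts+g^{(0)}+O(r^{-1})$. Hence $d\Sigma_r=(r^2+O(1))\,dS^2$, the Christoffel symbols of $\sigma$ and $\ts$ differ by $O(r^{-2})$, and
\begin{equation}\label{inverse}
\sigma^{ab}=r^{-2}\ts^{ab}-r^{-4}(g^{(0)})^{ab}+O(r^{-5}).
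\end{equation}

\begin{lemma}\label{physical}
The coordinate spheres satisfy
\begin{gather*}
|H|^2=\frac4{r^2}-\frac{4m}{r^3}-\frac{4(q-1)}{r^4}+O(r^{-5}),\\
\alpha_H=\frac{dm}{2r}+O(r^{-2}),\qquad
\curl\alpha_H=-\frac{\tilde\epsilon^{ab}\tn_bp_{ra}^{(-3)}}{r^2}+O(r^{-3}).
\end{gather*}
\end{lemma}
\begin{proof}
The unit normal of $\Sigma_r$ in $M$ is $e_3=N^{-1}(\partial_r-\beta)$, where $\beta^a=\sigma^{ab}g_{rb}=O(r^{-5})$ and $N^2=g_{rr}+O(r^{-8})$. Let $e_4$ be the future unit normal of $M$, so that $k=\langle De_4,\cdot\rangle$. Then $H=-he_3+\kappa e_4$, with
\[
h=N^{-1}\big(\tfrac12\sigma^{ab}\partial_r\sigma_{ab}-\dv_\sigma\beta\big),\qquad \kappa=2+\sigma^{ab}p_{ab}.
\]
Since $\frac r2\partial_r\sigma=\sigma-g^{(0)}-\frac32r^{-1}g^{(-1)}-2r^{-2}g^{(-2)}+O(r^{-3})$, equation \eqref{inverse} gives
\begin{align*}
rNh&=2-\frac{3\tr g^{(-1)}}{2r^3}-\frac{2\tr g^{(-2)}-|g^{(0)}|^2+\tn^ag_{ra}^{(-3)}}{r^4}+O(r^{-5}),\\
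(rN)^{-2}&=1+\frac1{r^2}-\frac{g_{rr}^{(-5)}}{r^3}+\frac{1-g_{rr}^{(-6)}}{r^4}+O(r^{-5}),\\
\kappa&=2+\frac{\tr p^{(-1)}}{r^3}+\frac{\tr p^{(-2)}-g^{(0)}\cdot p^{(0)}}{r^4}+O(r^{-5}).
\end{align*}
Substituting in $|H|^2=h^2-\kappa^2$ proves the first formula.

Next, $\nu=\cosh\theta\,e_3-\sinh\theta\,e_4$ and $n=\cosh\theta\,e_4-\sinh\theta\,e_3$, where
\[
\theta=\log\frac{h+\kappa}{|H|}=\log 2r+\frac m{2r}+O(r^{-2}).
\]
Therefore $\alpha_H=d\theta-k(e_3,\cdot)$. As $g(e_3,\partial_a)=0$, we have
\[
k(e_3,\partial_a)=p(e_3,\partial_a)=r^{-2}p_{ra}^{(-3)}+O(r^{-3}),
\]
and the other two formulas follow.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{reference}
Let $X(r)$ be isometric embeddings of $\Sigma_r$ satisfying \eqref{family}, and let $S=\tn^2X^0-\frac12(\tD X^0)\ts$. Then
\begin{gather*}
|H_0|^2=\frac4{r^2}+\frac{2}{r^4}\big(\tn^a\tn^bg^{(0)}_{ab}-|S|^2\big)+O(r^{-5}),\\
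\alpha_{H_0}=\frac{d(\tD+2)X^0}{2r}+O(r^{-2}),\qquad \curl\alpha_{H_0}=O(r^{-3}).
\end{gather*}
\end{lemma}
\begin{proof}
The second fundamental form of $X$ is the Hessian $\nabla^2X$. From \eqref{family} and $\tn^2\tX^i=-\tX^i\ts$ we get
\[
\nabla^2X^0=\tn^2X^0+O(r^{-2}),\qquad \nabla^2X^i=-r^{-1}\tX^i\sigma+O(r^{-1}).
\]
Its trace $H_0$ and its traceless part $\Pi$ are thus
\[
H_0=-\frac2r\tX+O(r^{-2}),\qquad \Pi=S\,\partial_0+O(r^{-1}).
\]
The normal frame of $X$ is $\nu=\tX+O(r^{-1})$, $n=\partial_0+O(r^{-1})$. In this frame,
\[
\Pi^\nu:=\langle\Pi,\nu\rangle=O(r^{-1}),\qquad \Pi^n:=\langle\Pi,n\rangle=-S+O(r^{-1}).
\]
Let $K_\sigma$ be the Gauss curvature. The Gauss, Codazzi and Ricci equations in $\R^{3,1}$ give
\begin{align}
|H_0|^2&=4K_\sigma+2|\Pi^\nu|_\sigma^2-2|\Pi^n|_\sigma^2,\label{gauss}\\
\tfrac12|H_0|(\alpha_{H_0})_b&=-\tfrac12\langle\partial_bH_0,n\rangle=-\sigma^{ac}\langle\nabla_c\Pi_{ab},n\rangle,\label{codazzi}\\
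(d\alpha_{H_0})_{ab}&=\sigma^{cd}\big(\Pi^n_{ac}\Pi^\nu_{bd}-\Pi^n_{bc}\Pi^\nu_{ad}\big).\label{ricci}
\end{align}
Since $g^{(0)}$ is traceless, the first variation of curvature at $\ts$ yields
\[
K_\sigma=r^{-2}+\tfrac12r^{-4}\,\tn^a\tn^bg^{(0)}_{ab}+O(r^{-5}),
\]
so \eqref{gauss} is the first formula. The right side of \eqref{codazzi} is $r^{-2}\tn^aS_{ab}+O(r^{-3})$, and $\tn^aS_{ab}=\frac12\tn_b(\tD+2)X^0$, which gives the second. The right side of \eqref{ricci} is $O(r^{-3})$, which is the third.
\end{proof}

\section{Evaluation of the total conserved quantities}
We first extract what is needed from the equation $\dv_\sigma j=0$.

\begin{lemma}\label{leading}
Suppose $P_{AH}=0$. Then every family in Definition \ref{total} satisfies $a^i=0$ and $j=O(r^{-2})$. Moreover, there are bounded constants $c(r)$ such that $u=X^0+c(r)$ satisfies
\begin{equation}\label{potential}
(\tD+2)u=m+O(r^{-1}).
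\end{equation}
\end{lemma}
\begin{proof}
Put $\ell=\sum_ia^i\tX^i$, so that $\tau=-r\ell+O(1)$ and $\Delta\tau=2\ell/r+O(r^{-2})$. Since $1+|\tn\ell|^2+\ell^2=(a^0)^2$, both square roots in \eqref{rho} equal $2a^0/r+O(r^{-2})$. Lemmas \ref{physical} and \ref{reference} now give $\rho=m/(a^0r^2)+O(r^{-3})$ and
\[
j=\frac\omega r+O(r^{-2}),\qquad
\omega=-\frac{m\,d\ell}{a^0}-\frac{d(m\ell)}{2a^0}+\frac12d\big(m-(\tD+2)X^0\big).
\]
Optimality implies $\tn^a\omega_a=O(r^{-1})$. Using $\tn\ell\cdot\tn\tX^i=a^i-\ell\tX^i$ and $\tD\tX^i=-2\tX^i$, we find
\[
O(r^{-1})=\int_{S^2}\omega(\tn\tX^i)\,dS^2=8\pi\Big(P^i_{AH}-\frac{a^i}{a^0}E_{AH}\Big).
\]
Hence $a^i=0$ (by definition, if $E_{AH}=0$). It follows that $\tD\big(m-(\tD+2)X^0\big)=O(r^{-1})$. By elliptic estimates, $m-(\tD+2)X^0$ differs from its mean value $2c(r)$ by $O(r^{-1})$. This proves \eqref{potential}, and also $\omega=O(r^{-1})$.
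\end{proof}

\begin{lemma}\label{sphere}
Let $u$ be a smooth function on $S^2$ with traceless Hessian $S$, and let $w=(\tD+2)u$. Then
\[
\int_{S^2}\tX^i\Big(\frac{w^2}4-\frac{|S|^2}2\Big)dS^2=0
\qquad\text{and}\qquad
\int_{S^2}w\,Z_i(u)\,dS^2=0 .
\]
\end{lemma}
\begin{proof}
The first identity is Minkowski's \cite{Min}. The tensor $B=\tn^2u+u\ts=S+\frac w2\ts$ has determinant $\frac14w^2-\frac12|S|^2$. The map $\Phi=u\tX+\tn^au\,\partial_a\tX$ from $S^2$ to $\R^3$ satisfies $\partial_a\Phi=B_a{}^b\partial_b\tX$. Thus $\tX^i\det B\,dS^2=\pm d\Phi^{i+1}\wedge d\Phi^{i+2}$ is exact. The second identity holds because $Z_i$ is skew-adjoint and commutes with the self-adjoint operator $\tD+2$.
\end{proof}

\begin{theorem}\label{main}
If $P_{AH}=0$, the limits in Definition \ref{total} exist, and
\[
C^i=\frac1{8\pi}\int_{S^2}\tX^iq\,dS^2,\qquad
J^i=\frac1{8\pi}\int_{S^2}\tX^i\,\tilde\epsilon^{ab}\tn_b\,p_{ra}^{(-3)}\,dS^2 .
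\]
\end{theorem}
\begin{proof}
By Lemma \ref{leading}, the boost $A(r)^{-1}$ is $\mathrm{Id}+O(r^{-1})$, with spatial block $\mathrm{Id}+O(r^{-2})$. It therefore preserves \eqref{family}. After applying it, we may assume that $T_0=\partial_0$, $A(r)=\mathrm{Id}$ and $\tau=X^0$. Let $u$ be the function given by Lemma \ref{leading} for this family.

Now $W=1+O(r^{-2})$ and $\Delta\tau=O(r^{-2})$, so the denominator of \eqref{rho} is $\frac4r\big(1-\frac m{4r}+O(r^{-2})\big)$. Lemmas \ref{physical} and \ref{reference} give the numerator, and we obtain
\begin{equation}\label{density}
\rho=\frac m{r^2}+\frac1{r^3}\Big(q-1+\frac12\tn^a\tn^bg^{(0)}_{ab}+\frac{m^2}4-\frac{|S|^2}2\Big)+O(r^{-4}).
\end{equation}

For $K=x^i\partial_0+x^0\partial_i$ we have $\langle K,T_0\rangle=-X^i$, and $K^\top$ is $\sigma$-dual to $X^0dX^i-X^idX^0=O(r)$. As $j=O(r^{-2})$, it follows that $j(K^\top)=O(r^{-3})$, and
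\[
8\pi E(\Sigma_r,X,T_0,K)=r^3\int_{S^2}\tX^i\rho\,dS^2+O(r^{-1}).
\]
We insert \eqref{density}. The term $m/r^2$ contributes $8\pi rP^i_{AH}=0$. The constant contributes zero. So does $\tn^a\tn^bg^{(0)}_{ab}$, because $g^{(0)}$ is traceless and $\tn^2\tX^i$ is pure trace. The last two terms together contribute $O(r^{-1})$, by \eqref{potential} and Lemma \ref{sphere}. Only $q$ is left, which proves the formula for $C^i$.

For $K=x^{i+1}\partial_{i+2}-x^{i+2}\partial_{i+1}$ we have $\langle K,T_0\rangle=0$ and $K^\top=Z_i+O(r^{-2})$, so
\[
8\pi E(\Sigma_r,X,T_0,K)=-r^2\int_{S^2}j(Z_i)\,dS^2+O(r^{-2}).
\]
We insert \eqref{j}. The term $\rho\,d\tau$ contributes $-\int_{S^2}mZ_i(u)\,dS^2+O(r^{-1})$, which is $O(r^{-1})$ by \eqref{potential} and Lemma \ref{sphere}. By \eqref{curl}, the other three terms enter only through their curls. The exact term has no curl, and $\alpha_{H_0}$ contributes $O(r^{-1})$ by Lemma \ref{reference}. Only $\alpha_H$ is left, and Lemma \ref{physical} gives the formula for $J^i$.
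\end{proof}

\begin{remark}
The proof uses the embedding equations only in the weak form $\langle dX,dX\rangle=\sigma+O(r^{-1})$ and $\dv_\sigma j=O(r^{-4})$. It therefore applies also to truncations of a formal series solution.
\end{remark}

\section{Necessity of the two corrections}\label{examples}
This section is not needed for the proof of Theorem A. We give complete initial data sets on $\R^3$, satisfying the dominant energy condition, for which the formulas of \cite[Theorem D]{CWY4} fail. We take $k=g$, so that the energy condition reads $R(g)\ge-6$. Put
\[
g_*=\frac{dr^2}{V}+r^2\ts,\qquad V=1+r^2-\frac{f(r)}r,\qquad f(r)=\arctan r-\frac r{1+r^2}.
\]
Since $f'=2r^2/(1+r^2)^2$, we have $1\le V\le1+r^2$. The metric $g_*$ is smooth and complete, and $R(g_*)+6=2f'/r^2=4/(1+r^2)^2$. It satisfies Definition \ref{ah} with $m=\pi/2$ and $g_{rr}^{(-6)}=-1$, so $E_{AH}>0$ and $P_{AH}=0$. Let $\chi(r)$ be a smooth cutoff, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

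\subsection*{Angular momentum}
Use spherical coordinates $(\vartheta,\phi)$ on $S^2$, and pull $g_*$ back by $\phi\mapsto\phi+\chi(r)r^{-4}$. This creates the coefficient $g_{r\phi}^{(-3)}=-4\sin^2\vartheta$ and changes no other coefficient in Definition \ref{ah}. The coordinate spheres are still the spheres of symmetry. Their round embeddings have $j=0$, so $J^3=0$. The formula of \cite{CWY4} gives instead
\[
\frac1{8\pi}\int_{S^2}(-4\sin^2\vartheta)\,dS^2=-\frac43 .
\]
Taking $f$ to be a positive constant gives the same example on a vacuum Schwarzschild end. The extra term arises in the proof of \cite[Theorem 7.3]{CWY4}, where $k(e_3,\partial_a)$ is assigned a contribution from $g$, although $g(e_3,\partial_a)=0$.

\subsection*{Center of mass}
Let $\gamma\neq0$ be a smooth traceless symmetric 2-tensor on $S^2$, supported in $\{\tX^3>0\}$. Regarding $\gamma$ as an endomorphism, set
\[
g=\frac{dr^2}V+r^2\ts\big(e^{\varepsilon\chi\gamma/r^2}\,\cdot\,,\,\cdot\,\big),\qquad\varepsilon>0 .
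\]
The area form of $\Sigma_r$ is $r^2dS^2$, so $h=2\sqrt V/r$ is independent of $\varepsilon$. If $b$ is the traceless second fundamental form of $\Sigma_r$ in $(\R^3,g)$, then
\[
R(g)=2K_\sigma-2\sqrt V\,\partial_rh-\tfrac32h^2-|b|_\sigma^2 .
\]
Both $K_\sigma$ and $|b|_\sigma^2$ differ from their values for $g_*$ by at most a constant times $\varepsilon(1+r)^{-4}$. Hence $R(g)>-6$ for small $\varepsilon$.

Here $h$ and $\kappa=2$ are constant on each sphere, so $\alpha_H=0$. By \cite{Nir}, for large $r$ the metric $\sigma=r^2(\ts+O(r^{-2}))$ has an isometric embedding into $\R^3$ of the form $r\tX+O(r^{-1})$. With $T_0=\partial_0$ it has $j=0$, and so is optimal. We have $m=\pi/2$, $g^{(0)}=\varepsilon\gamma$ and $2\tr g^{(-2)}=\varepsilon^2|\gamma|^2$. Thus $q$ is constant, and $C^3=0$ by Theorem \ref{main}. The formula of \cite{CWY4} gives instead
\[
\frac{\varepsilon^2}{8\pi}\int_{S^2}\tX^3|\gamma|^2\,dS^2>0 .
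\]
The quadratic term is lost in the proof of \cite[Theorem 7.3]{CWY4}, where $g^{(0)}$ is omitted from the inverse metric \eqref{inverse}.

\end{document}
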